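# A one-page proof that measure-valued solutions of the compressible Euler equations need not come from weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiodaroli, Feireisl, Kreml and Wiedemann found a measure-valued solution of the compressible Euler equations that is not generated by any $L^q$-bounded sequence of weak solutions, for any $q>1$. Their proof and its later extensions rest on Nečas' inequality or on weak-type estimates for singular integrals. We give a short proof from the chain rule for the heat equation. It treats all $q>1$ and the equi-integrable case $q=1$ at once, and it also yields their $\mathcal A$-free rigidity theorem. An explicit example shows that equi-integrability cannot be replaced by an energy bound.

## 1. Introduction

### Setting

Let $Q=(0,T)\times\Omega$, where $\Omega\subset\mathbb R^3$ is a bounded domain. Let the pressure $p:[0,\infty)\to[0,\infty)$ be continuous, with $p'>0$ on $(0,\infty)$. As in [CFKW], the state variable is $y=(\rho,\xi)$, where $\xi=\sqrt\rho\,v$. The compressible Euler equations read

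$$
\operatorname{div}_{t,x}Z(y)=0,\qquad
Z(\rho,\xi)=\begin{pmatrix}\rho&\sqrt\rho\,\xi^{\mathsf T}\\ \sqrt\rho\,\xi&\xi\otimes\xi+p(\rho)I_3\end{pmatrix}.
$$

Divergences are taken row by row, and matrices carry the Euclidean norm.

A *measure-valued solution* is a Young measure $\nu=(\nu_{t,x})$ such that

$$
\int_Q\langle\nu,Z\rangle:\nabla_{t,x}\psi+\int_\Omega(\rho_0,\rho_0v_0)\cdot\psi(0,\cdot)=0
\quad\text{for all }\psi\in C_c^\infty([0,T)\times\Omega;\mathbb R^4).
\tag{1}
$$

*Weak solutions* are the case $\nu_{t,x}=\delta_{y(t,x)}$. Every constant, compactly supported $\nu$ with positive mean density is a measure-valued solution: take $(\rho_0,\rho_0v_0)$ to be the first column of $\langle\nu,Z\rangle$.

A sequence $y_n$ *generates* $\nu$ if $f(y_n)\overset{*}{\rightharpoonup}\langle\nu,f\rangle$ in $L^\infty$ for every bounded continuous $f$. A sequence $f_n$ on a set of finite measure is *equi-integrable* if $\sup_n\int_{\{|f_n|>k\}}|f_n|\to0$ as $k\to\infty$. This holds whenever $f_n$ is bounded in $L^q$ for some $q>1$.

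**Theorem 1.** *Let $y_-,y_+$ be two states such that $Z(y_+)-Z(y_-)$ is invertible. Then*

$$\nu=\tfrac12\delta_{y_-}+\tfrac12\delta_{y_+}$$

*is a measure-valued solution. It is not generated by any sequence of weak solutions $y_n$ for which $Z(y_n)$ is equi-integrable on some ball in $Q$. In particular, it is not generated by weak solutions with $Z(y_n)$ bounded in $L^q(Q)$, for any $q>1$.*

Such states exist for every pressure law. The simplest are two gases at rest, $y_-=(1,0)$ and $y_+=(2,0)$, for which

$$Z(y_+)-Z(y_-)=\operatorname{diag}(1,\kappa,\kappa,\kappa),\qquad \kappa=p(2)-p(1)>0.$$

The states used in [CFKW] are $(\rho,v)=(1,e_1)$ and $(\gamma,e_1/\gamma)$. They give $\operatorname{diag}(\gamma-1,\gamma^{-1}-1+\kappa,\kappa,\kappa)$ with $\kappa=p(\gamma)-p(1)$, which is invertible for small $\gamma>0$.

Theorem 1 therefore contains the main result of [CFKW], Theorem 4 there. Their proof uses the $L^q$ bound on the ten "lifted" variables, which are linear coordinates for the symmetric matrix $Z$. Section 5 discusses bounds on other variables. No initial or boundary conditions are imposed on the $y_n$.

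### Previous proofs

For incompressible flow, measure-valued solutions with bounded energy are generated by weak solutions [SW]. The obstruction in the compressible case is two-state rigidity, which goes back to Ball and James [BJ] for gradients and to Garroni and Nesi [GN] for divergence-free fields.

The difficult step is to deduce from $\nabla\lambda_n=\operatorname{div}E_n$, with $E_n$ small, that $\lambda_n$ is nearly constant. If $E_n$ is small only in $L^q$ with $q<2$, Plancherel's theorem does not suffice. The known proofs proceed as follows.

- Chiodaroli, Feireisl, Kreml and Wiedemann [CFKW] decompose and mollify the sequence, then invoke Nečas' inequality $\|\lambda-\bar\lambda\|_{L^q}\le C\|\nabla\lambda\|_{W^{-1,q}}$.
- De Philippis, Palmieri and Rindler [DPR] prove two-state rigidity for equi-integrable sequences and operators of any order. They use the Hörmander–Mihlin weak $(1,1)$ theorem and pseudodifferential estimates.
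- Gallenmüller and Wiedemann [GW] treat equi-integrable sequences and variable states, and apply this to the Euler equations. They use the weak $(1,1)$ bound for double Riesz transforms and the Fonseca–Müller localization.

The step is a form of Allard's strong constancy lemma [A]. A recent version, [FWWW, Lemma 3.5], also uses the weak $(1,1)$ theorem.

### What is new

The contribution is the proof of this step, Lemma 2 below. The rigidity statements themselves, including the equi-integrable case, are essentially known from the works above. The new proof uses no singular integrals, Fourier transform, negative Sobolev spaces, covering argument or constant-rank theory. It evaluates one function along the heat flow:

$$g(W)=\text{a bump function}+L\Big(\sqrt{1+|W^\circ|^2}-1\Big),$$

where $W^\circ$ is the trace-free part of $W$. To my knowledge, the sharpness example in Section 5 is also new.

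The method has precedents. Turning a pointwise comparison of gradients into an integral inequality through a special function is the idea of P. Stein [S] and Burkholder [B]. Gennaioli and Rindler [GR] recently replaced Fourier methods by the heat flow to study concentrations of $\mathcal A$-free sequences that tend to zero in measure. Here convergence in measure is the conclusion. Bruno and Pasqualotto [BP] use heat-flow monotonicity to prove quasiconvexity of a quartic energy. No result from these papers is used below.

## 2. The lemma

For $W\in\mathbb R^{N\times N}$, put $W^\circ=W-\frac1N(\operatorname{tr}W)I$.

**Lemma 2.** *Let $B\subset\mathbb R^N$ be a ball and let $W_n\in L^1(B;\mathbb R^{N\times N})$ satisfy*

$$\operatorname{div}W_n=0,\qquad W_n\rightharpoonup0\ \text{ weakly in }L^1,\qquad W_n^\circ\to0\ \text{ strongly in }L^1.$$

*Then $W_n\to0$ in measure.*

*Proof.* **Step 1: a pointwise inequality.** A smooth matrix field $w=uI+w^\circ$ satisfies $\nabla u=\operatorname{div}w-\operatorname{div}w^\circ$. Since $|\operatorname{div}w^\circ|^2\le N|\nabla w^\circ|^2$, we get

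$$
|\nabla w|^2=N|\nabla u|^2+|\nabla w^\circ|^2\le3N^2\big(|\nabla w^\circ|^2+|\operatorname{div}w|^2\big).
\tag{2}
$$

Fix $\varepsilon>0$ and a smooth $\theta:\mathbb R^{N\times N}\to[0,1]$ with $\theta(0)=1$ and $\theta(W)=0$ for $|W|\ge\varepsilon$. The function $h(F)=\sqrt{1+|F|^2}-1$ satisfies $0\le h(F)\le|F|$ and $D^2h(F)\ge(1+|F|^2)^{-3/2}\,\mathrm{Id}$. Set

$$
g(W)=\theta(W)+L\,h(W^\circ),\qquad L=M(1+\varepsilon^2)^{3/2},\qquad M=3N^2\sup\|D^2\theta\|.
$$

Then every smooth field $w$ satisfies

$$
\sum_{i=1}^N D^2g(w)[\partial_iw,\partial_iw]\ge-M|\operatorname{div}w|^2.
\tag{3}
$$

Indeed, where $|w|>\varepsilon$, only the convex term of $g$ contributes. Where $|w|\le\varepsilon$, the left side is at least $M|\nabla w^\circ|^2-\frac{M}{3N^2}|\nabla w|^2$, and (2) applies.

**Step 2: the heat flow.** Let $\Gamma_s$ be the heat kernel on $\mathbb R^N$, and put

$$w_n(s,x)=\int_B\Gamma_s(x-x')\,W_n(x')\,dx'.$$

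Weakly convergent sequences are bounded, so $\|w_n(s)\|_{L^1}\le\|W_n\|_{L^1}\le C$. Here and below, $C$ is independent of $n$ and $s$.

Fix $0\le\varphi\in C_c^\infty(B)$, and choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\operatorname{supp}\varphi$. Testing $\operatorname{div}W_n=0$ with $\chi\,\Gamma_s(x-\cdot)$ gives

$$\operatorname{div}w_n(s,x)=-\int_BW_n(x')\,\nabla_{x'}\big[(1-\chi(x'))\,\Gamma_s(x-x')\big]\,dx'.$$

Outside any neighbourhood of the origin, $\Gamma_s$ and $\nabla\Gamma_s$ are bounded uniformly in $s>0$. Hence $|\operatorname{div}w_n|\le C$ on $\operatorname{supp}\varphi$. By the chain rule and (3),

$$(\partial_s-\Delta)\,g(w_n)=-\sum_iD^2g(w_n)[\partial_iw_n,\partial_iw_n]\le C\quad\text{on }\operatorname{supp}\varphi.$$

Since $0\le g(W)\le1+L|W|$, it follows that

$$\frac{d}{ds}\int\varphi\,g(w_n)\le\int(\Delta\varphi)\,g(w_n)+C\int\varphi\le C.$$

The function $g$ is Lipschitz, and $w_n(s)\to W_n$ in $L^1(B)$ as $s\to0$. Integrating in $s$ therefore gives

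$$
\int\varphi\,g(w_n(s))\le\int\varphi\,\theta(W_n)+L\int\varphi\,|W_n^\circ|+Cs.
\tag{4}
$$

**Step 3: the limit.** For fixed $s>0$ and $x$, weak convergence gives $w_n(s,x)\to0$, so $g(w_n(s,x))\to1$. By Fatou's lemma and (4),

$$\int\varphi\le\liminf_{n\to\infty}\int\varphi\,\theta(W_n)+Cs.$$

Letting $s\to0$, we find

$$\int_{\{|W_n|\ge\varepsilon\}}\varphi\le\int\varphi\,\big(1-\theta(W_n)\big)\to0.$$

As $\varepsilon$ and $\varphi$ are arbitrary and $|B|<\infty$, the lemma follows. ∎

## 3. Proof of Theorem 1

We use one immediate consequence of the definitions.

**(Y)** *Suppose $y_n$ generates a Young measure $\nu$ supported in a fixed compact set. If $f$ is continuous and $f(y_n)$ is equi-integrable on a ball $B$, then $f(y_n)\rightharpoonup\langle\nu,f\rangle$ in $L^1(B)$.*

To see this, truncate each component of $f$ at height $k$. For large $k$ this leaves $\langle\nu,f\rangle$ unchanged, and it changes $f(y_n)$ by a uniformly small amount in $L^1(B)$.

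Now let $\nu$ be as in Theorem 1, and put

$$\bar Z=\tfrac12\big(Z(y_+)+Z(y_-)\big),\qquad A=\tfrac12\big(Z(y_+)-Z(y_-)\big).$$

The mean density is positive, since otherwise the first row of $A$ would vanish. So $\nu$ is a measure-valued solution.

Suppose that weak solutions $y_n$ generate $\nu$, with $Z(y_n)$ equi-integrable on a ball $B\subset Q\subset\mathbb R^4$. The function $W(y)=A^{-1}(Z(y)-\bar Z)$ satisfies $W(y_\pm)=\pm I$, and the fields $W_n=W(y_n)$ are divergence-free. Applying (Y) to $W$, $|W^\circ|$ and $\min\{1,|W|\}$ gives

$$W_n\rightharpoonup0\ \text{ in }L^1(B),\qquad\int_B|W_n^\circ|\to0,\qquad\int_B\min\{1,|W_n|\}\to|B|.$$

By Lemma 2, the first two statements imply that $W_n\to0$ in measure. This contradicts the third. ∎

The proof of the main theorem is now complete. The remaining sections are complements.

## 4. Two by-products

### General $\mathcal A$-free rigidity

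Let $\mathcal A=\sum_{i=1}^NA^{(i)}\partial_i$, with constant $l\times d$ matrices $A^{(i)}$. A nonzero vector $a\in\mathbb R^d$ lies outside the *wave cone* if $\sum_i\eta_iA^{(i)}a\ne0$ for every $\eta\in\mathbb R^N\setminus\{0\}$. No constant-rank condition is assumed.

**Theorem 3** (cf. [CFKW, Theorem 2]). *Let $D\subset\mathbb R^N$ be open and connected. Let $z_n:D\to\mathbb R^d$ be locally equi-integrable, with $\mathcal Az_n=0$. Suppose $z_n$ generates a Young measure $\nu$ supported in a segment $[z_-,z_+]$, where $a=z_+-z_-\neq0$ lies outside the wave cone.*

*Then $\nu_x=\delta_{z_\infty}$ a.e., for a constant $z_\infty\in[z_-,z_+]$. Moreover, $z_n\to z_\infty$ in $L^r(E)$ whenever $E\subset D$ has finite measure, $1\le r<\infty$, and $|z_n|^r$ is equi-integrable on $E$.*

*Proof.* We use the algebraic reduction of [CFKW]. Let $S(z)$ be the matrix with columns $A^{(1)}z,\dots,A^{(N)}z$. By hypothesis, $S(a)$ is injective and so has a left inverse $P$. The linear map $R(z)=PS(z)$ satisfies

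$$R(a)=I,\qquad \operatorname{div}R(z_n)=P\mathcal Az_n=0.$$

By (Y), $z_n$ converges weakly in $L^1_{\rm loc}$ to $z_\infty=z_-+\lambda(x)a$, with $0\le\lambda\le1$. Then $\nabla\lambda=\operatorname{div}R(z_\infty)=0$, so $z_\infty$ is constant.

On the segment, $R(z-z_\infty)$ is a multiple of $I$ that vanishes only at $z=z_\infty$. By (Y), Lemma 2 applies to $W_n=R(z_n-z_\infty)$ on every ball $B\Subset D$. Thus

$$\big\langle\nu_x,\min\{1,|R(\cdot-z_\infty)|\}\big\rangle=0\quad\text{a.e.},$$

which means that $\nu_x=\delta_{z_\infty}$. Hence $\int_E\min\{1,|z_n-z_\infty|\}\to0$, and Vitali's theorem gives the last assertion. ∎

If $z_n$ is bounded in $L^q$, this gives convergence for every $r<q$. The statement in [CFKW] also asserts convergence for $r=q$, but that requires equi-integrability of $|z_n|^q$. For example, on $(0,1)^2$ the divergence-free fields $n^{1/q}\mathbf 1_{\{x_1<1/n\}}\,e_2\otimes e_2$ generate $\delta_0$ and have $L^q$ norm $1$. This does not affect their application to the Euler equations.

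### An explicit violated Jensen inequality

A separate result, [CFKW, Theorem 3], derives from Fonseca–Müller theory a necessary condition for generation by weak solutions: Jensen's inequality for $\mathcal A$-quasiconvex functions. We have not needed it, but our proof exhibits a function for which it fails.

Let $w$ be smooth, $\mathbb Z^4$-periodic and divergence-free. Its heat flow $w(s)$ stays divergence-free and converges uniformly to the mean $\bar w$. By (3), $\int_{\mathbb T^4}g(w(s))$ is nonincreasing. Hence $g(\bar w)\le\int_{\mathbb T^4}g(w)$, which says that $g$ is div-quasiconvex.

Take $\varepsilon=1$. Then $G(Z)=g(A^{-1}(Z-\bar Z))$ is smooth, div-quasiconvex and of linear growth, and

$$\langle\nu,G\circ Z\rangle=0<1=G(\langle\nu,Z\rangle).$$

## 5. The integrability hypothesis is sharp

In Theorem 1, equi-integrability cannot be weakened to boundedness in $L^1$. The reason is that a thin rotating layer can support a pressure jump with bounded energy.

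**Proposition 4.** *Assume also that $p\in C^1(0,\infty)$. Let $y_\pm$ be states with densities $0<\rho_-<\rho_+$ and velocities $a_\pm e_1$. Then $\frac12\delta_{y_-}+\frac12\delta_{y_+}$ is generated by steady, periodic $C^1$ solutions with $\rho_-\le\rho_n\le\rho_+$ and $v_n$ bounded in $L^2(\Omega)$.*

*Proof.* Let $r=(x_2^2+x_3^2)^{1/2}$ and $r_0=(2\pi)^{-1/2}$. The disc $\{r<r_0\}$ fills half of the square $[-\frac12,\frac12]^2$. For $n\ge10$ we have $r_0+1/n<\frac12$. Choose $b_n\in C_c^\infty((r_0,r_0+1/n))$ with

$$\int_0^\infty b_n(\sigma)^2\sigma\,d\sigma=p(\rho_+)-p(\rho_-).$$

Let $a(\cdot)$ be the affine function with $a(\rho_\pm)=a_\pm$. Define $\rho$ and $v$ by

$$p(\rho)=p(\rho_-)+\int_0^rb_n(\sigma)^2\sigma\,d\sigma,\qquad v=a(\rho)e_1+\frac{b_n(r)}{\sqrt\rho}\,(0,-x_3,x_2).$$

Then $\operatorname{div}v=0$ and $v\cdot\nabla r=0$. Consequently $\operatorname{div}(\rho v)=0$ and

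$$\operatorname{div}(\rho v\otimes v)=-b_n(r)^2\,(0,x_2,x_3)=-\nabla p(\rho).$$

The component $v_1$ is uniformly bounded, and

$$\int_{[-1/2,1/2]^2}\rho\,(v_2^2+v_3^2)=2\pi\int_0^{1/2}b_n(r)^2r^3\,dr\le\frac\pi2\big(p(\rho_+)-p(\rho_-)\big).$$

The solution is constant near the boundary of the square, so it extends periodically. Evaluate the extension at $nx$ to obtain $(\rho_n,v_n)$. These are steady solutions with the stated bounds.

Outside a subset of $\Omega$ of measure $O(1/n)$, their state is $Y(nx)$, where $Y$ is the fixed periodic function equal to $y_-$ on the discs and to $y_+$ elsewhere. They therefore generate $\frac12\delta_{y_-}+\frac12\delta_{y_+}$. ∎

These solutions satisfy (1), which is the weak formulation of [CFKW], with their own initial data. No condition on $\partial\Omega$ is claimed. The proposition covers both examples in Section 1. So, for the measure of [CFKW], the bound on $Z$ cannot be replaced by an energy bound or by an $L^q$ bound on $(\rho,v)$ with $q\le2$. This qualifies the remark following Theorem 4 of [CFKW].

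If one nevertheless reads "$L^q$-bounded" as a bound on $(\rho_n,v_n)$ itself, the existence statement remains true, for an elementary reason. Consider the constant, compactly supported measure-valued solution

$$\nu=\sum_{k\ge1}2^{-k}\delta_{(4^{-k},\,e_1)}.$$

The bounded continuous functions $f_j(\rho,\xi)=\min\{2^j,\ |\xi|/\max(\sqrt\rho,2^{-j})\}$ satisfy $f_j(\rho,\sqrt\rho\,v)\le|v|$ and $\langle\nu,f_j\rangle\ge j$. Hence every sequence generating $\nu$ has $\|v_n\|_{L^1(Q)}\to\infty$.
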